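\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof for the moments of certain cotangent sums]
{A short proof of the order of magnitude of the moments of certain cotangent sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maier and Rassias proved that the limiting moment of order $2k$ of the normalized
cotangent sums $c_0(r/b)/b$ has order of magnitude $(2k)!/\pi^{2k}$. We deduce their
theorem from one mean square estimate and Chebyshev's inequality. The proof uses no
continued fractions, gives explicit constants, and applies to every positive real
exponent.\\ \\
\textbf{Key words:} Cotangent sums; moments; sawtooth function; Franel's integral.\\
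\textbf{2020 Mathematics Subject Classification:} 11L03; 11M06; 26A12.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{mr}, H. Maier and M. Th. Rassias studied how the values of
$$c_0\left(\frac{r}{b}\right)=-\sum_{m=1}^{b-1}\frac{m}{b}\cot\left(\frac{\pi mr}{b}\right)$$
are distributed for a large denominator $b$. For fixed $1/2<A_0<A_1<1$, and with
$\phi$ denoting Euler's function, they proved that the limits
$$H_k=\lim_{b\to\infty}\frac{1}{(A_1-A_0)\,\phi(b)\,b^{2k}}
\sum_{\substack{A_0b\leq r\leq A_1b\\ (r,b)=1}}c_0\left(\frac{r}{b}\right)^{2k}$$
exist and are given by
\[
H_k=\pi^{-2k}\int_0^1g(x)^{2k}\,dx,\qquad\text{where}\quad
g(x)=\sum_{l\geq1}\frac{1-2\{lx\}}{l}.\tag{1}
\]
This led to the question whether the power series
\[
\sum_{k\geq0}\frac{H_k}{(2k)!}\,x^k\tag{*}
\]
has a positive radius of convergence, in which case the moments determine the limiting
distribution.

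S. Bettin \cite{bettin} and Maier and Rassias \cite{growth} showed independently that
it does. Both used continued fractions and the work of R. de la Bret\`eche and
G. Tenenbaum \cite{bre} on $g$. Maier and Rassias then proved in
\cite[Theorem 1.1]{order} that the integral in (1) lies between two positive constant
multiples of $\Gamma(2k+1)$. Their proof replaces $g$ by Wilton's function, using a
theorem of M. Balazard and B. Martin \cite{balaz}. It continues with an operator
estimate of S. Marmi, P. Moussa and J.-C. Yoccoz \cite{Marmi} and a long analysis of
the iterates of the Gauss map. With the same tools they later obtained the finer
statement $\int_0^1|g(x)|^Kdx\sim(e^\gamma/\pi)\,\Gamma(K+1)$ as $K\to\infty$, where
$\gamma$ is Euler's constant \cite{asym}, \cite{real}. That asymptotic formula is
neither used nor reproved here.

We give a direct proof of the theorem of \cite{order}, which is the case $K=2k$ of the
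following.

\begin{theorem}\label{x:main}
Let $c_1=e^{-4}/4$ and $c_2=e^3$. For every real $K>0$,
$$c_1\Gamma(K+1)\leq\int_0^1|g(x)|^K\,dx\leq c_2\Gamma(K+1).$$
\end{theorem}

\begin{cor}\label{x:cor}
The radius of convergence of \textup{(*)} equals $\pi^2$.
\end{cor}

The idea is to cut the series for $g$ at $l=y$. The partial sum is at most
$\log y+1$ in absolute value everywhere, and it exceeds $\log y-2$ on $(0,1/y)$. The
remainder has mean square at most $3/y$. These facts force the set where $|g|>t$ to have
measure between $c_1e^{-t}$ and $c_2e^{-t}$.

The closest earlier argument is the proof of \cite[Theorem 1.2]{growth}. There Maier
and Rassias truncate the series, bound the partial sum from below near $0$, and apply
Parseval's identity and Chebyshev's inequality to the remainder, in order to show that
(*) diverges for $|x|>\pi^2$. Our lower bound follows their plan. Their estimate for the
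mean square of the remainder is $O(y^{-1+\varepsilon})$, and their bound for the $K$th
moment loses a factor $e^{O(\varepsilon K)}$. We add two observations. First, a routine
calculation with the classical integral of J. Franel \cite{franel} removes the
$\varepsilon$, and not even a logarithm remains. Second, the same truncation then gives
the sharp upper bound as well, so that continued fractions are no longer needed.

\section{Proof of Theorem \ref{x:main}}

We write $\mu$ for Lebesgue measure on $(0,1)$ and $\|\cdot\|$ for the norm of
$L^2(0,1)$. All summation variables are positive integers.

\begin{definition}
Let $B(u)=1-2\{u\}$. For real $y\geq1$, put
$$g_y(x)=\sum_{l\leq y}\frac{B(lx)}{l}.$$
\end{definition}

\begin{lemma}\label{x:head}
Let $y\geq1$. Then\\
(i) $|g_y(x)|\leq\log y+1$ for all $x$;\\
(ii) $g_y(x)>\log y-2$ for $0<x<1/y$.
\end{lemma}

\begin{proof}
We have $\log y\leq\sum_{l\leq y}1/l\leq\log y+1$. Since $|B|\leq1$, this gives (i).
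If $0<x<1/y$, then $\{lx\}=lx$ for every $l\leq y$, so that
\[
g_y(x)=\sum_{l\leq y}\frac1l-2\lfloor y\rfloor x>\log y-2.\qedhere
\]
\end{proof}

\begin{lemma}[Franel's integral]\label{x:franel}
For positive integers $m,n$ with greatest common divisor $(m,n)$,
$$\int_0^1B(mx)B(nx)\,dx=\frac{(m,n)^2}{3mn}.$$
\end{lemma}

\begin{proof}
In $L^2(0,1)$ we have the Fourier expansion
$$B(mx)=\frac2\pi\sum_{j\geq1}\frac{\sin(2\pi jmx)}{j}.$$
Write $m=da$ and $n=db$, where $d=(m,n)$. The frequencies common to $B(mx)$ and $B(nx)$
are the numbers $rdab$ with $r\geq1$, and they occur for $j=rb$ and $j=ra$ respectively.
By Parseval's identity, the integral equals
\[
\frac{2}{\pi^2}\sum_{r\geq1}\frac{1}{r^2ab}=\frac1{3ab}=\frac{d^2}{3mn}.\qedhere
\]
\end{proof}

\begin{lemma}\label{x:tail}
The series defining $g$ converges almost everywhere, and for every $y\geq1$,
$$\|g-g_y\|^2\leq\frac3y.$$
\end{lemma}

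\begin{proof}
If $u>0$ and $N=\lfloor u\rfloor+1$, then
\[
\sum_{a>u}\frac1{a^2}\leq\frac1{N^2}+\frac1N\leq\frac2N
\leq2\min\left(1,\frac1u\right).\tag{2}
\]
Let $z>y$. We expand $\|g_z-g_y\|^2$ by Lemma \ref{x:franel}, write $m=da$, $n=db$ with
$d=(m,n)$, and drop the conditions $(a,b)=1$ and $m,n\leq z$. With (2), this gives
\begin{align*}
\|g_z-g_y\|^2&=\frac13\sum_{y<m,n\leq z}\frac{(m,n)^2}{m^2n^2}
\leq\frac13\sum_{d\geq1}\frac1{d^2}\Bigg(\sum_{a>y/d}\frac1{a^2}\Bigg)^2\\
&\leq\frac43\sum_{d\geq1}\min\left(\frac1{d^2},\frac1{y^2}\right)
\leq\frac43\int_0^\infty\min\left(\frac1{v^2},\frac1{y^2}\right)dv=\frac8{3y}.
\end{align*}
Hence $g_z$ tends in $L^2(0,1)$ to a function $G$ as $z\to\infty$, and
$\|G-g_y\|^2\leq3/y$.

It remains to identify $G$ with the pointwise sum of the series. Since
$\sum_j\|G-g_{j^2}\|^2$ is finite, the sum $\sum_j|G(x)-g_{j^2}(x)|^2$ is finite almost
everywhere. Thus $g_{j^2}\to G$ almost everywhere. For $j^2\leq z<(j+1)^2$ we have
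$|g_z-g_{j^2}|\leq2j/j^2=2/j$. Therefore $g_z\to G$ almost everywhere, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{x:main}]
We disregard the null set on which the series diverges. For $t\geq0$ and $y\geq1$, put
$$\lambda(t)=\mu\{x\::\:|g(x)|>t\},\qquad
\mathcal{E}_y=\{x\in(0,1)\::\:|g(x)-g_y(x)|>2\}.$$
Lemma \ref{x:tail} and Chebyshev's inequality give
\[
\mu(\mathcal{E}_y)\leq\frac3{4y}.\tag{3}
\]
We claim that
\[
c_1e^{-t}\leq\lambda(t)\leq c_2e^{-t}\qquad(t\geq0).\tag{4}
\]

The upper bound is trivial for $t<3$, because $\lambda(t)\leq1$. For $t\geq3$, take
$y=e^{t-3}$. Outside $\mathcal{E}_y$ we have $|g|\leq\log y+3=t$, by
Lemma \ref{x:head}\,(i). Hence $\lambda(t)\leq\mu(\mathcal{E}_y)\leq e^{3-t}$, by (3).

For the lower bound, take $y=e^{t+4}$. On $(0,1/y)\setminus\mathcal{E}_y$ we have
$g>\log y-4=t$, by Lemma \ref{x:head}\,(ii). Hence, again by (3),
$$\lambda(t)\geq\frac1y-\frac3{4y}=\frac{e^{-4-t}}4.$$

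This proves (4). To finish, multiply (4) by $Kt^{K-1}$ and integrate over $t>0$, using
\[
\int_0^\infty Kt^{K-1}\lambda(t)\,dt=\int_0^1|g(x)|^K\,dx,\qquad
\int_0^\infty Kt^{K-1}e^{-t}\,dt=\Gamma(K+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{x:cor}]
By (1) and Theorem \ref{x:main}, we have
$$c_1\pi^{-2k}\leq\frac{H_k}{(2k)!}\leq c_2\pi^{-2k}\qquad(k\geq1).$$
Thus $(H_k/(2k)!)^{1/k}$ tends to $\pi^{-2}$.
\end{proof}

\end{document}
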